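# Isometric cell decomposition and Taylor estimates in P-minimal fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cubides Kovacsics, Darnière and Leenknegt showed that the domain of a definable function in a P-minimal field splits into finitely many pieces, each homeomorphic to an open set by a coordinate projection, on which the function is continuous. We show that the projections can be made isometries, and that the function can be made to satisfy Taylor's inequality, to any given order, between any two points of a piece. No further hypothesis on the structure is needed. We also prove the global Jacobian property for all P-minimal fields, answering a question of Kuijpers and Leenknegt. Finally, a P-minimal field with its elements named is Hensel minimal if and only if it has definable Skolem functions.

## 1. Introduction

Let $K$ be a P-minimal field [HM] in a language $\mathcal L$, with valuation ring $\mathcal O$. We write the valuation multiplicatively and put $\|x\|=\max_i|x_i|$. We assume that $\mathcal L$ has constants for lifts of an $\mathbb F_p$-basis of $\mathcal O/p\mathcal O$. Adding them preserves P-minimality, and none are needed if $K\equiv\mathbb Q_p$. "Definable" allows parameters.

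### Previous results

The Topological Cell Decomposition Theorem of [CDL] concerns a definable map $f$ from $X\subseteq K^m$ to $K^n$ or $|K|^n$. It partitions $X$ into finitely many definable sets on which $f$ is continuous. Each is homeomorphic to an open set by a coordinate projection, and each is open in $X$ or has empty interior in $X$.

The strongest related results I know are the following.

* **Arbitrary P-minimal fields.** There is a clustered cell decomposition [ChCL]. Cubides Kovacsics and Delon [CD], building on [DH], proved definable completeness and showed that definable subsets of $K\times|K^\times|^n$ are semi-algebraic. Johnson [J] proved generic strict differentiability. Simon and Walsberg [SW] extended the topological theory to dp-minimal uniform structures.
* **The Jacobian property.** Kuijpers and Leenknegt [KL] proved a local version for P-minimal structures elementarily equivalent to an expansion of a finite extension of $\mathbb Q_p$. They asked whether a global version holds in general P-minimal structures.
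* **Semi-algebraic and subanalytic functions.** Here locally Lipschitz functions are piecewise Lipschitz [CCL1], even with the same constant [CH]. Parametrizations with Taylor estimates exist [CCL2].
* **Hensel minimal fields.** The Jacobian property and Taylor estimates in one variable or on boxes are developed in [CHR, CHRV]. In equicharacteristic zero, Taylor approximation of all orders on entire fibres of a definable map to $\mathrm{RV}^m$ is listed as work in progress in [Cl2, Goal Statement 2.4].

### New results

Call a function on an open set $C^r$ if its iterated partial derivatives of order $<r$ are differentiable, those of order $r$ are continuous, and none depends on the order of differentiation. Put
$$R_kg(x,y)=g(y)-\sum_{|\alpha|\le k}\frac{\partial^\alpha g(x)}{\alpha!}(y-x)^\alpha .$$
For a multi-index, $|\alpha|$ is its length. Everywhere else $|\cdot|$ is the valuation.

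**Theorem A.** *Let $A\subseteq K$, let $f:X\subseteq K^m\to K^n$ be $A$-definable, and let $r\in\mathbb N$. There are $N\in\mathbb N$ and a partition of $X$ into finitely many $A$-definable sets $C$, each open in $X$ or with empty interior in $X$, such that:*

1. *Some coordinate projection $\pi$ maps $C$ isometrically onto an open set $U\subseteq K^d$.*
2. *Every component $g$ of $\pi^{-1}:U\to C$ and of $f\circ\pi^{-1}$ is $C^{r+1}$. For all $x,y\in U$ and $0\le k\le r$,*
$$|R_kg(x,y)|\le |p|^{-N}\max_{|\alpha|=k+1}\ \max\big(|\partial^\alpha g(x)|,|\partial^\alpha g(y)|\big)\,|(y-x)^\alpha| .$$
3. *If $f$ is locally $1$-Lipschitz on $X$, then $f|_C$ is $1$-Lipschitz.*

*One can also make a given $A$-definable map $X\to|K|^l$ continuous on each $C$.*

This contains the theorem of [CDL]. The points $x,y$ in (2) need not be close, and need not lie in a box contained in $U$. The function $x^p$ on $\mathbb Z_p$ shows that neither the constant nor the use of both endpoints can be dropped: some piece contains nonzero $x,y$ with $|y/x|$ arbitrarily small. Part (2) is a $p$-adic counterpart, with finitely many pieces, of the goal stated in [Cl2]. I make no claim about equicharacteristic zero.

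**Theorem B (global Jacobian property).** *Let $f:K\to K$ be definable and $k\ge1$. There are a finite nonempty $C\subseteq K$ and $N\geq1$ with the following property. On each ball $B=\{x:|x-x_0|\le|p|^N\min_{c\in C}|x_0-c|\}$ with $x_0\notin C$, the function $f$ is $C^1$, and for all $x,y\in B$,*
$$|f'(y)-f'(x)|\le|p|^k|f'(x)|,\qquad |R_1f(x,y)|\le|p|^k|f'(x)||y-x|.$$
*Moreover, $f$ is constant on $B$ or maps $B$ bijectively onto a ball.*

**Theorem C.** *Let $T_K$ be the theory of $K$ with all its elements named. The following are equivalent:*

* (a) *$K$ has definable Skolem functions;*
* (b) *$T_K$ is $\omega$-h-minimal;*
* (c) *$T_K$ is $1$-h-minimal;*
* (d) *$T_K$ is $0$-h-minimal.*

The definitions are recalled in Section 7. There are P-minimal fields without definable Skolem functions [CN]. So Theorems A and B cover structures that are not Hensel minimal, even after naming parameters.

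The main tool is Proposition 5. If two points have the same type over the whole value group, the coordinates of their difference can be shrunk by a common, arbitrarily small factor without leaving that type. This replaces the mean value theorem.

## 2. Preliminaries

We work in a highly saturated $\mathbb K\succeq K$, with value group $\Gamma$ and $\Gamma_0=\Gamma\cup\{0\}$. Parameter sets are small, and "model" means a small elementary substructure. Write $P_n$ for the group of nonzero $n$-th powers.

Let $K_0\subseteq\operatorname{dcl}(\emptyset)$ be the field generated by our constants. Then $K_0\cap\mathcal O$ surjects onto every $\mathcal O/p^N\mathcal O$. By Hensel's lemma, $K_0$ meets every coset of every $P_n$.

For elements of $\Gamma_0$, write
$$x\preccurlyeq y\ \text{ if } x\le|p|^{-N}y\text{ for some }N\in\mathbb N,\qquad x\prec y\ \text{ if } x\le |p|^Ny\text{ for all }N\in\mathbb N.$$
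In particular $0\prec0$. In these relations, field elements stand for their absolute values.

We use the following known facts.

**(F1)** [Cl1] Every definable subset of $\Gamma^k$ is definable in the $\mathbb Z$-group $\Gamma$, with parameters from $\Gamma$. Hence a nonempty definable subset of $\Gamma$ that is bounded above (below) has a greatest (least) element. Also, every nonempty $A$-definable subset of $\Gamma^k$ has an $A$-definable element.

**(F2)** [CD, Theorem C] If $M$ is a model, every $M$-definable $W\subseteq\mathbb K\times\Gamma^k$ is semi-algebraic over $M$. By semi-algebraic preparation ([De]; see also [CHRV, §2.3]), there are then a finite $C\subseteq M$ and $N\in\mathbb N$ such that $W_x=W_y$ whenever $|y-x|\le|p|^N|x-c|$ for all $c\in C$.

**(F3)** [HM] Algebraic closure in $\mathbb K$ satisfies exchange, and its rank gives the topological dimension. Call $u\in\mathbb K^d$ *generic* over $A$ if its coordinates are acl-independent over $A$. Then every $A$-definable set containing $u$ is a neighbourhood of $u$. Every $A$-definable map to $\Gamma_0$ defined at $u$ is continuous near $u$.

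**(F4)** [J, Theorem 1.1] A definable function on an open subset of $\mathbb K^d$ is differentiable outside a set of dimension $<d$.

**(F5)** [CD, Theorem A] A definable nested family of balls has nonempty intersection.

Let $e$ be the absolute ramification index, and put $\Theta=\{\gamma^e:\gamma\in\Gamma,\ \gamma\le1\}$. The predecessor of $\theta$ in $\Theta$ is $|p|\theta$. For every $\gamma\le 1$ in $\Gamma$ there is $\theta\in\Theta$ with $|p|\gamma<\theta\le\gamma$.

## 3. Types over the value group

In this section $A$ may contain imaginaries. Write $a\sim_Ab$ if $a$ and $b$ have the same type over $A\cup\Gamma$, and write $[a]_A$ for the class of $a$.

This relation is type-definable, by the conditions $\forall z\in\Gamma^k\,(\varphi(a,z)\leftrightarrow\varphi(b,z))$ with $\varphi$ over $A$. It is respected by $A\Gamma$-definable maps, and such maps with values in $\Gamma_0$ are constant on classes. If $a\sim_Ab$ and such a map takes the same value $\beta$ at $a$ and $b$, then $a\sim_{A\beta}b$.

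**Lemma 1.**

1. *(Extension.) If $a\sim_Aa'$ and $b$ is a small tuple, there is $b'$ with $ab\sim_Aa'b'$.*
2. *If $u,u'\in\mathbb K$ have the same type over $\emptyset$ and $|u|=|u'|$, then $u'-u\prec u$. In particular, if $u_1,\dots,u_k\sim_Au$, then $|u_1+\dots+u_k|=|k||u|$.*
3. *(Iteration.) If $a\sim_Ab$ in $\mathbb K^n$, there are $a^0=a,a^1=b,a^2,\dots$ in $[a]_A$ with $(a^k,a^{k+1})\sim_A(a,b)$. They satisfy $|a^k_i-a^l_i|=|k-l||b_i-a_i|$.*
4. *$\operatorname{acl}(A)\cap\mathbb K=\operatorname{dcl}(A)\cap\mathbb K$.*

*Proof.* (1) By (F1), all sets $\varphi(a,b,\Gamma^k)$ with $\varphi$ over $A$ are definable over one small set $\Delta\subseteq\Gamma$. Choose $b'$ with $ab\equiv_{A\Delta}a'b'$. Then $\varphi(a',b',\Gamma^k)=\varphi(a,b,\Gamma^k)$ for every $\varphi$.

(2) Assume $u\ne0$. The cosets of $P_n$ are $\emptyset$-definable, so the unit $u'/u$ lies in every $P_n$. Taking $n=\#(\mathcal O/p^N\mathcal O)^\times$ gives $u'/u\equiv1 \bmod p^N$.

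(3) Construct the sequence by (1), and apply (2) to the successive differences.

(4) Let $u$ have $k$ conjugates over $A$, and let $c$ be their mean. As $\Gamma_0$ is ordered, $|z-c|$ is the same for all conjugates $z$. By (2), $0=\sum_z(z-c)=(u-c)(k+\varepsilon)$ with $\varepsilon\prec1$. So $u=c$. ∎

**Lemma 2.** *Let $M$ be a model and $u\in\mathbb K$.*

1. *If $v-u\prec u-c$ for all $c\in M$, then $v\sim_Mu$.*
2. *Let $\sigma\in\Gamma_0$. If $v-u\preccurlyeq\sigma$ for all $v\in[u]_M$, then $u-c\preccurlyeq\sigma$ for some $c\in M$.*

*Proof.* Part (1) follows from (F2). If the conclusion of (2) fails, the conditions
$$|p|^{-N}\sigma<|v-u|\le|p|^N|u-c|\qquad(N\in\mathbb N,\ c\in M)$$
are finitely satisfiable. By (1), a solution $v$ contradicts the hypothesis. ∎

**Lemma 3 (sliding).** *Let $a\sim_Ax$ in $\mathbb K^n$, and let $s-a_j\prec x_j-a_j$. There is $y\sim_Aa$ with $y_j=s$ and $|y_i-a_i|\le|x_i-a_i|$ for all $i$.*

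*Proof.* We may assume $s\neq a_j$.

First let $n=1$. Suppose that some $A\Gamma$-definable set $Y$ contains $a$ but not $s$. Put $\delta=|s-a|$, and let $a^k$ be iterates of $(a,x)$. Each $a^k$ lies in $Y$ and is at distance $\delta$ from a point outside $Y$. By (F2) there is a finite set $C$ such that each $a^k$ satisfies $a^k-c\preccurlyeq\delta$ for some $c\in C$. Two iterates share the same $c$. Hence $x-a\preccurlyeq\delta$, contradicting $0\ne\delta\prec x-a$.

In general, let $\beta$ be a code for the box $\{z:|z_i-a_i|\le|x_i-a_i|\text{ for all }i\}$. The $\Gamma$-definable map sending a point to the box with these radii around it takes the value $\beta$ at both $a$ and $x$. So $a\sim_{A\beta}x$. The case $n=1$ gives $s\sim_{A\beta}a_j$. Extension gives $y\sim_{A\beta}a$ with $y_j=s$, and $y$ lies in the box. ∎

The next lemma lets us do without Skolem functions.

**Lemma 4.** *Suppose $\mathcal L$ and $A\subseteq\mathbb K$ are countable and $a\equiv_Ab$. There are $a'\sim_Aa$ and a model $M\supseteq A$ with $a'\equiv_Mb$.*

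*Proof.* We build a consistent set of formulas over $A$ in variables $x_0,x_1,\dots$, one formula at a time. Let $\chi$ be the conjunction of the formulas chosen so far. There are countably many tasks, of two kinds.

(i) Given $\varphi(\bar x,y)$ with $y$ a field variable, add $(\exists y\,\varphi(\bar x,y))\to\varphi(\bar x,x_j)$ for a fresh variable $x_j$.

(ii) Given $\varphi(\bar x,z)$ with $z$ ranging over $\Gamma^k$, enlarge $\bar x$ to include the variables of $\chi$. By (F1) there is a Presburger formula $\psi$ such that the $A$-definable set
$$\{\delta\in\Gamma^l:\exists\bar x\,(\chi(\bar x)\wedge\forall z(\varphi(\bar x,z)\leftrightarrow\psi(\delta,z)))\}$$
is nonempty. Take an $A$-definable element $\delta_0$ of it, and add $\forall z(\varphi(\bar x,z)\leftrightarrow\psi(\delta_0,z))$.

Let $m$ realize all these formulas. By (i) and the Tarski–Vaught test, $m$ enumerates a model $M\supseteq A$. Choose $m'$ with $m'a\equiv_Amb$. By (ii), $m'\sim_Am$. So there is $a'$ with $ma'\sim_Am'a$. Then $a'\sim_Aa$ and $ma'\equiv_Amb$. ∎

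## 4. Contraction

**Proposition 5.** *Let $a\sim_Ab$ in $\mathbb K^n$. For every $\theta\in\Theta$ there is $x\sim_Aa$ with $|x_i-a_i|=\theta|b_i-a_i|$ for all $i$.*

*Proof.* Move the coordinates with $a_i=b_i$ into $A$. We may thus assume $n\ge1$ and $\rho_i:=|b_i-a_i|\ne0$ for all $i$. In this proof only, put $\|z\|=\max|z_i|/\rho_i$, also for subtuples. Put
$$P=[a]_A,\qquad P(\theta)=\{x\in P:\|x-a\|\le\theta\}.$$

Let $S$ be the set of $\theta\in\Theta$ for which the conclusion holds. By saturation $S$ is type-definable. It contains $1$. Taking $p$-th iterates shows that $|p|S\subseteq S$. Let
$$J=\{\theta\in\Theta:[\theta,1]\cap\Theta\subseteq S\}.$$
Then $1\in J$ and $|p|J\subseteq J$. Moreover $J$ is the intersection of a small family of definable final segments of $\Theta$. By saturation, for each $\theta\in J$ there is $\theta'\in J$ with $\theta'\prec\theta$.

Suppose $J\neq\Theta$. By (F1) there is a small nonempty $E\subseteq\Theta$ with
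$$J=\{\theta\in\Theta:\theta\ge\varepsilon\text{ for all }\varepsilon\in E\}.$$
Since $|p|J\subseteq J$, we have $E\cap J=\emptyset$. If $\gamma\in\Gamma_0$ lies below all of $J$, then $\gamma<\varepsilon$ for some $\varepsilon\in E$. Otherwise the largest $\theta\in\Theta$ with $\theta\le\gamma$ would lie in $J$.

Call $T\subseteq\{1,\dots,n\}$ *free* if for every $\theta\in J$ there is $\theta'\in J$ such that every $t\in\mathbb K^T$ with $\|t-a_T\|\le\theta'$ equals $x_T$ for some $x\in P(\theta)$. The empty set is free. Fix a maximal free set $T$.

*Claim.* There is $\theta_0\in J$ such that $\|x-a\|$ lies below all of $J$ whenever $x\in P(\theta_0)$ and $x_T=a_T$.

Suppose not. The sets $P(\theta)$ are nested and there are finitely many coordinates. So there is one index $j\notin T$ such that, for every $\theta\in J$, some $x\in P(\theta)$ has $x_T=a_T$ and $|x_j-a_j|/\rho_j$ at least some element of $J$. We show that $T\cup\{j\}$ is free.

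Given $\theta\in J$, take such an $x$, and take $\theta'\in J$ with $\theta'\rho_j\prec x_j-a_j$. Then $\theta'\le\theta$. As $T$ is free, there is $\theta''\le\theta'$ in $J$ such that every $t$ with $\|t-a_T\|\le\theta''$ lifts to $P(\theta')$.

Let $\|t-a_T\|\le\theta''$ and $|s-a_j|\le\theta''\rho_j$. Lift $t$ to $a'\in P(\theta')$, and choose $x'$ with $a'x'\sim_Aax$. Then
$$x'\sim_Aa',\qquad x'_T=t,\qquad \|x'-a'\|\le\theta,\qquad |s-a'_j|\le\theta'\rho_j\prec x'_j-a'_j.$$
Lemma 3, applied to $a'$ and $x'$, gives $y\in P(\theta)$ with $y_T=t$ and $y_j=s$. So $T\cup\{j\}$ is free. This contradiction proves the claim.

By compactness there is a single $\varepsilon\in E$ such that $\|x-a\|<\varepsilon$ for all $x$ as in the claim. By extension the same holds at every base point of $P$:
$$x,y\in P,\quad\|x-y\|\le\theta_0,\quad x_T=y_T\quad\Longrightarrow\quad\|x-y\|<\varepsilon.\tag{$*$}$$

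Choose $\theta_1\le\theta_0$ in $J$ such that every $t$ with $\|t-a_T\|\le\theta_1$ lifts to $P(\theta_0)$. Consider the definable set
$$D=\{(t,\theta)\in\mathbb K^T\times\Theta:\|t-a_T\|\le\theta_1,\ \varepsilon\le\theta\le\theta_1\}.$$
Let $D_1$ consist of the $(t,\theta)\in D$ for which some lift $x\in P(\theta_0)$ of $t$ satisfies $|x_i-a_i|=\theta\rho_i$ for all $i$. Let $D_2$ consist of those for which some such lift fails this condition.

Both sets are type-definable, and they cover $D$. They are disjoint by $(*)$ and the ultrametric inequality. Hence both are definable.

The projection of $D_1$ to $\Theta$ is $S\cap[\varepsilon,\theta_1]$, so this set is definable. If $([\varepsilon,\theta_1]\cap\Theta)\setminus S$ were nonempty, it would have a greatest element by (F1). That is impossible, since $\theta_1\in S$ and $|p|S\subseteq S$. Therefore $\varepsilon\in J$, a contradiction. ∎

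**Corollary 6.** *Let $g$ be an $A$-definable differentiable function on an open set $U\subseteq\mathbb K^n$, and let $a\in U$.*

1. *If $b\sim_Aa$, then $|g(b)-g(a)|\le\max_i|\partial_ig(a)||b_i-a_i|$, with equality when $n=1$.*
2. *Suppose $A=M$ is a model, $\rho\in\Gamma_0^n$, and $x_i-a_i\preccurlyeq\rho_i$ for all $x\in[a]_M$ and all $i$. Then $g(a)-c\preccurlyeq\max_i\rho_i|\partial_ig(a)|$ for some $c\in M$.*

*Proof.* (1) Apply Proposition 5 to $(a,g(a))\sim_A(b,g(b))$. For each $\theta\in\Theta$ we get $x\in U$ with $|x_i-a_i|=\theta|b_i-a_i|$ and $|g(x)-g(a)|=\theta|g(b)-g(a)|$. Let $\theta$ tend to $0$ and use differentiability at $a$.

(2) By extension, $[g(a)]_M=g([a]_M)$. Apply (1) and Lemma 2(2). ∎

## 5. Taylor's inequality

**Theorem 7.** *Let $A\subseteq\mathbb K$, and let $f$ be an $A$-definable $C^{r+1}$ function on an open set $U\subseteq\mathbb K^n$. Let $a\equiv_Ab$ in $U$, and let $\rho\in\Gamma_0^n$ satisfy $|b_i-a_i|\le\rho_i$ for all $i$. Then*
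$$R_rf(a,b)\preccurlyeq\sigma:=\max_{|\alpha|=r+1}\max\big(|\partial^\alpha f(a)|,|\partial^\alpha f(b)|\big)\rho^\alpha .$$

*Proof.* Reducts containing the ring language remain P-minimal, so we may assume that $\mathcal L$ and $A$ are countable. We use induction on $r$ and, for fixed $r$, on the number of nonzero $\rho_i$. Add to $A$ the elements $a_i=b_i$ for which $\rho_i=0$.

Write $R=R_rf$. For $\tau\ge1$ in $\Gamma$, put
$$Z(\tau)=\{x\in[a]_A\cup[b]_A:|x_i-a_i|\le\tau\rho_i\text{ for all }i\}.$$
Each $|\partial^\alpha f|$ is constant on $[a]_A$ and on $[b]_A$. So the induction on $r$ gives, for $x,y\in Z(\tau)$ and $1\le|\alpha|\le r$,
$$(\tau\rho)^\alpha\,|R_{r-|\alpha|}(\partial^\alpha f)(x,y)|\preccurlyeq\tau^{r+1}\sigma.\tag{1}$$
Re-expanding the Taylor polynomial at $x$ around $y$ gives, for $x,y,z\in Z(\tau)$,
$$R(x,z)-R(x,y)-R(y,z)=\sum_{1\le|\alpha|\le r}R_{r-|\alpha|}(\partial^\alpha f)(x,y)\frac{(z-y)^\alpha}{\alpha!}\preccurlyeq\tau^{r+1}\sigma.\tag{2}$$
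In particular $R(a,b)+R(b,a)\preccurlyeq\sigma$, so the assertion is symmetric in $a$ and $b$.

**Case 1: $a\sim_Ab$.** This case uses only the induction on $r$, so it holds for every $\rho$. For $r=0$ it is Corollary 6(1).

Let $r\ge1$. Take a model $M\supseteq Aa$, and put $g(y)=R(a,y)$. Then $\partial_ig(y)=R_{r-1}(\partial_if)(a,y)$. For $y\in Z(1)$ we have $[y]_M\subseteq Z(1)$. So (1) and Corollary 6(2) give $c\in M$ with $g(y)-c\preccurlyeq\sigma$. Since $Z(1)$ is type-definable, finitely many such $c$ suffice for all $y\in Z(1)$.

The iterates $a^k$ of $(a,b)$ lie in $Z(1)$. Hence $g(a^l)-g(a^k)\preccurlyeq\sigma$ for some $k<l$. By (2),
$$\sum_{j=k}^{l-1}R(a^j,a^{j+1})\preccurlyeq\sigma.$$
Each summand is $\sim_A$-equivalent to $R(a,b)$. By Lemma 1(2), the sum has absolute value $|l-k||R(a,b)|$. Thus $R(a,b)\preccurlyeq\sigma$.

**Case 2: some $x\in[a]_A$ has $x_j-a_j\not\preccurlyeq\rho_j$ for some $j$, or the same holds for $b$.** By symmetry assume the former. Among indices with $\rho_j\neq0$, choose $j$ maximizing $\mu=|x_j-a_j|/\rho_j$. Then $1\prec\mu$.

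Fix any $\tau\in\Gamma$ with $1\prec\tau$. By Proposition 5 we may assume $1\prec\mu\le\tau$. Now $b_j-a_j\prec x_j-a_j$. Lemma 3 gives $a'\in[a]_A\cap Z(\tau)$ with $a'_j=b_j$.

Case 1 gives $R(a,a')\preccurlyeq\tau^{r+1}\sigma$. Apply the inner induction to $a'\equiv_Ab$, with weight $0$ at $j$ and weights $\tau\rho_i$ elsewhere. It gives $R(a',b)\preccurlyeq\tau^{r+1}\sigma$. By (2),
$$R(a,b)\preccurlyeq\tau^{r+1}\sigma\qquad\text{whenever }1\prec\tau.$$
This implies $R(a,b)\preccurlyeq\sigma$. Otherwise $\sigma\ne0$ and $1\prec|R(a,b)|/\sigma$. We could then choose $\tau$ with $1\prec\tau$ and $\tau^{r+2}\le|R(a,b)|/\sigma$, contradicting the last display.

**Case 3: on each of $[a]_A$ and $[b]_A$, differences of $i$-th coordinates are $\preccurlyeq\rho_i$, for all $i$.** Take $a'\sim_Aa$ and a model $M\supseteq A$ with $a'\equiv_Mb$, by Lemma 4. Then $a'\in Z(|p|^{-N})$ for some $N$. By Case 1 and (2), it suffices to show $R(a',b)\preccurlyeq\sigma$.

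We construct $g=f-q$, with $q$ a polynomial over $M$ of degree $\le r$, such that
$$\rho^\alpha|\partial^\alpha g(a')|\preccurlyeq\sigma\quad\text{and}\quad\rho^\alpha|\partial^\alpha g(b)|\preccurlyeq\sigma\qquad(|\alpha|\le r+1).\tag{3}$$
Start with $g=f$, for which (3) holds when $|\alpha|=r+1$.

Suppose (3) holds in all orders greater than $k$, and let $|\alpha|=k$. Corollary 6(2), applied to $\partial^\alpha g$ at $a'$ and at $b$, gives $c,c'\in M$ with
$$\rho^\alpha|\partial^\alpha g(a')-c|\preccurlyeq\sigma,\qquad\rho^\alpha|\partial^\alpha g(b)-c'|\preccurlyeq\sigma.$$
The $M$-definable condition $|\partial^\alpha g(x)-c|\le|\partial^\alpha g(x)-c'|$ holds at both $a'$ and $b$, or at neither. So one of $c,c'$ works at both points; call it $c_\alpha$. Subtract $c_\alpha x^\alpha/\alpha!$ from $g$. This changes no other derivative of order $\ge k$. Descending induction on $k$ gives (3).

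Finally $R_rf=R_rg$, and every term of $R_rg(a',b)$ is $\preccurlyeq\sigma$ by (3). ∎

**Corollary 8.** *Let $h$ be an $A$-definable $C^1$ function on an open set $U$, and let $a\equiv_Ab$ in $U$. If $\|Dh(a)\|\le1$, then $|h(b)-h(a)|\le\|b-a\|$.*

*Proof.* Apply Theorem 7 with $r=0$ to $H(x,\ell)=h(x)-\ell\cdot x$. By compactness there is one $N$ such that
$$|H(y,\ell)-H(x,\ell)|\le|p|^{-N}\max(\|Dh(x)-\ell\|,\|Dh(y)-\ell\|)\,\|y-x\|$$
whenever $(x,\ell)\equiv_A(y,\ell)$. Choose $\ell$ with coordinates in $K_0\cap\mathcal O$ and $\|Dh(a)-\ell\|\le|p|^N$. Then $(a,\ell)\equiv_A(b,\ell)$, so the same bound holds at $b$. Thus $|H(b,\ell)-H(a,\ell)|\le\|b-a\|$. The result follows since $\|\ell\|\le1$. ∎

To apply Theorem 7 we need generic symmetry of mixed partial derivatives. It follows from the one-variable case of that theorem.

**Lemma 9.** *Let $u\in\mathbb K^d$ be generic over $A\subseteq\mathbb K$, and let $r\in\mathbb N$. Every $A$-definable function $f$ defined at $u$ is $C^r$ on an $A$-definable open neighbourhood of $u$.*

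*Proof.* By (F3) and (F4), the iterated partial derivatives up to any given order exist and are differentiable on such a neighbourhood. An $A$-definable identity that holds at $u$ holds near $u$. So it suffices to prove $\partial_1\partial_2f(u)=\partial_2\partial_1f(u)$ for all $f$. Moving the other coordinates into $A$, assume $d=2$.

Some model contains $Au_2$ but not $u_1$. By Lemma 2(1) there is $u'=(u_1',u_2)\sim_Au$ with $u_1'\ne u_1$. Likewise there is $(u_1,u_2')\sim_Au$ with $u_2'\ne u_2$. Let $M$ be a model containing $A$ and these points. Call $z$ *small* if $|z|<|c|$ for all $c\in M^\times$. Take small nonzero $s,t$.

Choose $t'$ with $(u,t)\sim_A(u',t')$. Then $t'-t\prec t$, so $t'\sim_Mt$ by Lemma 2(1). Hence $(u,t)\sim_A(u',t)$. Lemma 3 now gives $u_1+s\sim_{Au_2t}u_1$.

Put $h(x)=f(x,u_2+t)-f(x,u_2)$ and $\Delta=h(u_1+s)-h(u_1)$. Theorem 7, with $n=r=1$, gives
$$\Delta-sh'(u_1)\preccurlyeq s^2h''(u_1).$$
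Both $h'(u_1)/t-\partial_2\partial_1f(u)$ and $h''(u_1)/t-\partial_2\partial_1\partial_1f(u)$ are small. So $\Delta/(st)-\partial_2\partial_1f(u)$ is small. By symmetry, so is $\Delta/(st)-\partial_1\partial_2f(u)$. The two derivatives lie in $M$, hence are equal. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** We work in $\mathbb K$; the conclusion transfers to $K$. Call an $A$-definable $C\subseteq X$ *regular* if it satisfies (1)–(3) for some $N$ and the given map to $\Gamma_0^l$ is continuous on it. Nonempty relatively open $A$-definable subsets of regular sets are regular.

*Step 1: every $a\in X$ lies in a regular set of dimension $d=\dim(a/A)$.*

If $d=0$, take $\{a\}$, by Lemma 1(4). Let $d>0$, and choose $d$ coordinates $I_0$ with $a_{I_0}$ generic. By Lemmas 1(4) and 9, $a=g_0(a_{I_0})$ for an $A$-definable map $g_0$ that is $C^{r+1}$ near $a_{I_0}$.

We use the usual choice of a maximal minor, familiar from real Lipschitz geometry. Choose $d$ rows $I$ of $Dg_0(a_{I_0})$ whose determinant has maximal absolute value. This determinant is nonzero, since the rows $I_0$ form the identity matrix.

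The tuple $u=a_I$ is generic. Otherwise some $a_j$ with $j\in I$ is an $A$-definable function of a generic tuple $a_{I'}$ with $I'\subseteq I\setminus\{j\}$. This function is differentiable at $a_{I'}$, and the corresponding identity between components of $g_0$ holds near $a_{I_0}$. The chain rule would make the rows $I$ dependent.

So $a=g(u)$ for an $A$-definable map $g:U\to X$, where $U$ is an open neighbourhood of $u$ and $\pi_I\circ g=\mathrm{id}$. Shrink $U$ so that $g$ and $f\circ g$ are $C^{r+1}$, and the composite of $g$ with the map to $\Gamma_0^l$ is continuous.

Near $a_{I_0}$ we have $g_0=g\circ\pi_I\circ g_0$. By Cramer's rule and the choice of $I$, all entries of $Dg(u)$ have absolute value $\le1$. If $f$ is locally $1$-Lipschitz, then for $x$ near $u$,
$$\|f(g(x))-f(g(u))\|\le\|g(x)-g(u)\|\le\|x-u\|.$$
In that case the entries of $D(f\circ g)(u)$ also have absolute value $\le 1$.

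Let $x,y$ realize $\operatorname{tp}(u/A)$. Corollary 8 gives $\|g(x)-g(y)\|\le\|x-y\|$, and equality holds since $\pi_I\circ g=\mathrm{id}$. It gives the same inequality for $f\circ g$ if $f$ is locally $1$-Lipschitz. Theorem 7 gives the inequalities in (2), for some $N$.

By compactness, these statements hold with a single $N$ for all $x,y$ in some $A$-definable $V\subseteq U$ containing $u$. By (F3) we may take $V$ open. Then $g(V)$ is regular.

*Step 2: every $A$-definable $Y\subseteq X$ has a finite partition into regular sets, each open in $X$ or with empty interior in $X$.*

Use induction on $d=\dim Y$. By Step 1 and compactness, $Y$ is covered by finitely many regular sets of dimension $\le d$. Partitioning $Y$ accordingly, we may assume that $Y$ lies in one regular set $C$ of dimension $d$.

Let $Y_1$ be the interior of $Y$ in $X$, and let $Y_2$ be the interior of $Y\setminus Y_1$ in $C$. Each is regular or empty. The first is open in $X$, and the second has empty interior in $X$. The remainder has empty interior in $C$, hence dimension $<d$, and the induction hypothesis applies to it.

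Taking $Y=X$ proves the theorem. ∎

**Proof of Theorem B.** By (F4), $f$ is $C^2$ outside a finite subset of $K$. Let $x\in\mathbb K\setminus K$, and suppose $y-x\prec x-c$ for all $c\in K$. Then $x\sim_Ky$. Corollary 6(1) and Lemma 1(2) give
$$|f''(x)||y-x|=|f'(y)-f'(x)|\prec f'(x).$$
By Theorem 7,
$$R_1f(x,y)\preccurlyeq f''(x)(y-x)^2\prec f'(x)(y-x).$$
By compactness, finitely many conditions of the form $x\ne c$ and $|y-x|\le|p|^N|x-c|$ imply the two stated inequalities. This gives $C$ and $N$.

On each ball $B$, the value $\lambda=|f'|$ is therefore constant, and $|f(y)-f(x)|=\lambda|y-x|$. If $\lambda=0$, then $f$ is constant on $B$. Otherwise $f$ maps $B$ injectively into a closed ball $B'$ whose radius is $\lambda$ times that of $B$.

Suppose $w\in B'\setminus f(B)$. For $x\in B$, the point $y=x+(w-f(x))/f'(x)$ lies in $B$ and satisfies $|w-f(y)|<|w-f(x)|$. By (F1), $|w-f(x)|$ takes arbitrarily small values on $B$. The sets $\{x\in B:|w-f(x)|\le\varepsilon\}$ then form a definable nested family of balls with empty intersection. This contradicts (F5). ∎

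## 7. Proof of Theorem C

We recall the mixed characteristic definition [CHRV, Definition 2.2.1]. For $\lambda\le1$ in the value group, let $\mathrm{rv}_\lambda$ be the quotient map onto
$$\mathrm{RV}_\lambda=\{0\}\cup K^\times/(1+\{z:|z|<\lambda\}).$$
A finite nonempty set $C$ *$\lambda$-prepares* $Y\subseteq K$ if membership of $x$ in $Y$ depends only on $(\mathrm{rv}_\lambda(x-c))_{c\in C}$.

For $\ell\le\omega$, a theory is *$\ell$-h-minimal* if the following holds in each of its models, for all $\lambda\le1$ and $n\ge1$. Let $Y$ be a subset of the field, definable over a set $A$ of field elements, $\mathrm{RV}_{|n|}$, and a finite tuple $\xi$ of at most $\ell$ elements of $\mathrm{RV}_\lambda$. Then a finite $A$-definable set $|m|\lambda$-prepares $Y$, for some integer $m\ge1$.

The implications (b)⇒(c)⇒(d) are immediate. As in Lemma 1(2), $\mathrm{rv}_{|n|}(z)$ is determined by $|z|$ and the coset $zP_k$, for a suitable $k$ depending on $n$. In particular, the elements of $\mathrm{RV}_{|n|}$ are definable over $\Gamma$.

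**(a)⇒(b).** Let $Y,A,\lambda,\xi$ be as above, with $\xi_i=\mathrm{rv}_\lambda(a_i)$. By (a), $M=\operatorname{dcl}(KA)\cap\mathbb K$ is a model. The set $Y$ is $M\xi\Gamma$-definable. By compactness it suffices to prove that
$$x\ne y\ \text{ and }\ y-x\prec\lambda|x-c|\ \text{ for all }c\in M\quad\Longrightarrow\quad x\sim_{M\xi}y.$$

By saturation choose $\delta\in\Gamma$ with $|y-x|/\lambda\prec\delta\prec x-c$ for all $c\in M$. Choose $x'$ with $|x'-x|=\delta$. By Lemma 2(1), $x'\sim_Mx$. Extend this to $(x',a')\sim_M(x,a)$. Then $a_i'-a_i\prec a_i$ for all $i$.

Apply Proposition 5 with $|p|\lambda<\theta\le\lambda$. We get $(x'',a'')\sim_M(x,a)$ with
$$y-x\prec x''-x,\qquad a_i''-a_i\prec\lambda|a_i|.$$
Thus $\mathrm{rv}_\lambda(a_i'')=\xi_i$ for all $i$, and so $x''\sim_{M\xi}x$. Lemma 3 gives $y\sim_{M\xi}x$.

**(d)⇒(a).** We show that if $M\supseteq K$ is a model and $a\in\mathbb K$, then $M'=\operatorname{dcl}(Ma)\cap\mathbb K$ is a model. By induction, the definable closure of $K$ and any finite tuple is then a model. This gives (a) by compactness.

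By Lemma 1(4), $M'$ is a relatively algebraically closed subfield of $\mathbb K$ containing $K$. So it is an elementary substructure in the ring language [PR]. Let $Y\subseteq\mathbb K$ be nonempty and $Ma$-definable. We must show that $Y$ meets $M'$.

By (d) and Lemma 1(4), there are $c_1,\dots,c_l\in M'$ and $k\ge 1$ such that membership in $Y$ depends only on the values $|x-c_i|$ and the cosets $(x-c_i)P_k$. If some $c_i$ lies in $Y$, we are done. Otherwise choose $t_i\in K_0^\times$ such that
$$V=\{x:x-c_i\in t_iP_k\text{ for all }i\}$$
meets $Y$. Then
$$Y\cap V=\{x\in V:(|x-c_i|)_i\in\Xi\}$$
for an $Ma$-definable set $\Xi\subseteq\Gamma^l$. Write $\Xi=W_a$, with $W\subseteq\mathbb K\times\Gamma^l$ definable over $M$. By (F2), $W$ is semi-algebraic over $M$. So $Y\cap V$ is nonempty and semi-algebraic over $M'$, and therefore meets $M'$. ∎
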